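\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Symbolic dynamics by counting zeros]{Symbolic dynamics in the restricted elliptic isosceles three body problem by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the restricted elliptic isosceles three body problem, two equal masses oscillate on a line and a massless body moves in their plane of symmetry with constant angular momentum $G$. Guardia, Paradela, Seara and Vidal proved that, for all large $G$, the return map to the pericenter contains the full shift on infinitely many symbols, and that all combinations of past and future final motions occur.

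We give a short and self-contained proof of both results. The exponentially small distance between the invariant manifolds of infinity is never estimated. Instead, we show that their difference has two zeros, counted with multiplicity, on a complex cylinder. Reversibility provides two distinct zeros, so both are simple. The shift is then obtained from a convexity argument, without a Lambda lemma.
\end{abstract}

\maketitle

\section{Introduction}

Consider two bodies of mass $1/2$, the primaries, which follow a Keplerian ellipse of eccentricity one. They move on a line, bounce at each collision, and their distance is
\[
\rho(t)=1-\cos E(t),\qquad t=E-\sin E .
\]
A third body, without mass, moves in the plane that bisects the segment joining them. This is the restricted elliptic isosceles three body problem (REI3BP). The angular momentum $G$ of the third body is constant, and its distance $r$ to the center of mass is governed by the Hamiltonian\footnote{The arXiv version of \cite{GPSV} prints $G^2/r^2$ in the Hamiltonian and uses $G^2/(2r^2)$ in the equations of motion. The two conventions differ by a factor $\sqrt2$ in $G$, which does not affect the statements.}
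\[
H(r,y,t)=\frac{y^2}{2}+\frac{G^2}{2r^2}-\frac{1}{\sqrt{r^2+a(t)}},\qquad a=\frac{\rho^2}{4}.
\]
That is, $y=\dot r$ and
\begin{equation}\label{eq:newton}
\ddot r=f(r,t):=\frac{G^2}{r^3}-\frac{r}{(r^2+a(t))^{3/2}} .
\end{equation}
The function $a$ is even and $2\pi$-periodic, with $0\le a\le1$. It is not analytic at the collisions, but it is $C^1$, because $\dot a=\frac12\sin E$. Writing $a=\sum_l a_le^{ilt}$ and integrating by parts, we get
\begin{equation}\label{eq:a1}
a_1=-\frac1{2\pi}\int_0^\pi\sin E(t)\,\sin t\,dt<0 .
\end{equation}
Nothing else about the primaries will be used.

Following Chazy, solutions are classified by their final motion as $t\to\pm\infty$:
\begin{itemize}
\item $H^\pm$ (hyperbolic): $r\to\infty$ and $|\dot r|$ has a positive limit.
\item $P^\pm$ (parabolic): $r\to\infty$ and $\dot r\to0$.
\item $B^\pm$ (bounded): $\limsup r<\infty$.
\item $OS^\pm$ (oscillatory): $\liminf r<\limsup r=\infty$.
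\end{itemize}
The first oscillatory motions are due to Sitnikov \cite{Sit}. Alekseev \cite{Ale} and Moser \cite{Mos} explained them through symbolic dynamics. Moser's scheme has two steps. One shows that the manifolds of future and past parabolic orbits \cite{McG} intersect transversally. Then one builds a horseshoe by means of a Lambda lemma for the degenerate periodic orbit at infinity (see \cite{GK} for a recent treatment of that lemma).

Chaos in the REI3BP was studied, with numerical input, in \cite{BDV}. For large $G$ the first step is delicate, because the two manifolds are exponentially close. Guardia, Paradela, Seara and Vidal \cite{GPSV} carried it out with the methods of \cite{BFGS,GMS}, and appealed to \cite{Mos} for the second step. They obtained the two theorems below. Later, Paradela and Terracini \cite{PT} extended the second theorem to almost every $G$, using variational methods, topological transversality and a Lambda lemma.

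\begin{thm}\label{thm:shift}
Let $\psi$ be the first return map of the flow of $H$ to the section
\[
\Sigma_+=\{(r,y,t)\in\R_+\times\R\times\T:\ y=0,\ \dot y>0\},\qquad \T=\R/2\pi\Z ,
\]
and let $\sigma:\N^\Z\to\N^\Z$ be the shift $(\sigma n)_j=n_{j-1}$. There is $G^*$ such that, for every $G>G^*$, there are a $\psi$-invariant set $S\subset\Sigma_+$ and a homeomorphism $\chi:\N^\Z\to S$ with $\psi\circ\chi=\chi\circ\sigma$.
\end{thm}

\begin{thm}\label{thm:final}
For every $G>G^*$, each of the classes $H^+,P^+,B^+,OS^+$ meets each of the classes $H^-,P^-,B^-,OS^-$.
\end{thm}

The purpose of this paper is to prove these theorems in a simpler way. The argument in \cite{GPSV} solves a Hamilton--Jacobi equation, changes parametrization twice to get around the pericenter, straightens a transport operator, and compares the result with the Melnikov potential. This takes six fixed point arguments, before the horseshoe is built. Our proof takes one for the manifolds and one for the horseshoe. It rests on three observations.
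\begin{enumerate}
\item The quantity $r\dot r$ is monotone along the Keplerian parabola. With it as a coordinate, the manifolds are graphs across the pericenter.
\item The difference between the two graphs has only zeros of positive index on a certain cylinder in the complex domain. Their number is therefore given by winding numbers along the boundary, where nothing is exponentially small. That number is two, and symmetry already accounts for two zeros.
\item Far from the primaries $\partial_rf\ge0$, so the distance between two solutions is a convex function of time. This replaces the Lambda lemma.
\end{enumerate}
We do not recover the asymptotic formula of \cite{GPSV} for the size of the splitting. Neither theorem needs it.

Several ingredients are borrowed. Examining the manifolds near the complex singularities of the separatrix is Lazutkin's idea \cite{Laz}, developed for rapid forcing in \cite{DS,Gel}. The transport equation for their difference also appears in \cite{BFGS,GMS,GPSV}. The positivity of the indices is an elementary case of a classical property of generalized analytic functions \cite{Vek}, and getting a contraction from holomorphy is the device of Earle and Hamilton \cite{EH}. Gluing solutions of boundary value problems by a contraction goes back to Shilnikov \cite{Shi}, and we use it in the form of the anti-integrable limit \cite{AA,BT}. No result from these works is assumed.

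In Section \ref{sec:description} we state the transversality result, Theorem \ref{thm:trans}, and derive Theorems \ref{thm:shift} and \ref{thm:final} from it. Section \ref{sec:coord} introduces the coordinates and Section \ref{sec:complex} constructs the manifolds. We count the zeros of their difference in Section \ref{sec:difference}, using a winding number that is computed in Section \ref{sec:winding}.

\section{Description of the proof of Theorems \ref{thm:shift} and \ref{thm:final}}\label{sec:description}

If $r(t)$ solves \eqref{eq:newton}, so do $r(t+2\pi)$ and $r(-t)$. Hence a curve $r=g(t)$ of future parabolic points in $\Sigma_+$ gives a curve $r=g(-t)$ of past parabolic points. The two curves meet at $t=0$, and they do so transversally if $g'(0)\ne0$.

\begin{thm}\label{thm:trans}
For every large enough $G$ there is a positive $2\pi$-periodic $C^1$ function $g$ with the following properties.
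\begin{itemize}
\item[(i)] The solution $r_\theta$ of \eqref{eq:newton} with $r_\theta(\theta)=g(\theta)$ and $\dot r_\theta(\theta)=0$ satisfies $\ddot r_\theta(\theta)>0$, and $\dot r_\theta(t)>0$ for $t>\theta$. Moreover $r_\theta(t)\to\infty$ and $\dot r_\theta(t)\to0$ as $t-\theta\to\infty$, uniformly in $\theta$.
\item[(ii)] $g'(0)\neq0$.
\end{itemize}
\end{thm}

This is proved in Sections \ref{sec:coord}--\ref{sec:winding}. For the rest of the present section $G$ is fixed. The solution $r_0$ is even, and it is the homoclinic orbit that we shall follow. We will need the curve $\Gamma(\theta)=(r_\theta(0),\dot r_\theta(0))$, which is defined and $C^1$ for small $\theta$. Both entries of its tangent vector
\begin{equation}\label{eq:tangent}
\Gamma'(0)=\bigl(g'(0),-\ddot r_0(0)\bigr)
\end{equation}
are nonzero.

\subsection{Excursions far from the primaries}

Choose $R>0$ such that
\begin{equation}\label{eq:far}
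f(r,t)\le-\frac1{2r^2}\quad\text{and}\quad\partial_rf(r,t)\ge0\qquad\text{for }r\ge R,
\end{equation}
and choose $\tau\in2\pi\N$ with $r_0(\tau)>R$.

\begin{lem}\label{lem:far}
There are a compact interval $J\subset(R,\infty)$, with $r_0(\tau)$ in its interior, and a function $Y\in C^1(J)$ with the following properties.
\begin{itemize}
\item[(i)] $\dot r_\theta(\tau)=Y(r_\theta(\tau))$ for small $\theta$. The solution with $r(0)=x\in J$ and $\dot r(0)=Y(x)+e$ belongs to $P^+$ if $e=0$, and to $H^+$ if $e>0$.
\item[(ii)] For $x,x'\in J$ and $L>0$ there is a unique solution $r:[0,L]\to(R,\infty)$ with $r(0)=x$ and $r(L)=x'$, which we call an \emph{excursion}. Its initial velocity $Y_L(x,x')$ converges to $Y(x)$ in $C^1(J\times J)$ as $L\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
In this proof we replace $f(r,t)$ by $f(\max(r,R),t)$, which changes nothing in $r>R$. All solutions are now global and concave. Let $\eta$ be the difference of two solutions, or a solution of the variational equation along a solution in $r>R$. By \eqref{eq:far} we have $\eta\ddot\eta\ge0$, so $|\eta|$ is convex. In particular,
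\begin{equation}\label{eq:convex}
\eta(0)=0,\quad\dot\eta(0)>0\qquad\Longrightarrow\qquad\dot\eta(t)\ge\dot\eta(0),\quad\eta(t)\ge t\,\dot\eta(0)\quad\text{for }t\ge0 .
\end{equation}

(i) By \eqref{eq:tangent}, the map $\theta\mapsto(r_\theta(\tau),\dot r_\theta(\tau))$ is injective near $0$. For small $\theta$, the solutions $r_\theta(\tau+t)$, $t\ge0$, stay in $r>R$ and are $o(t)$, uniformly in $\theta$. By \eqref{eq:convex}, two of them with the same initial position have the same initial velocity. Thus $\theta\mapsto r_\theta(\tau)$ is itself injective near $0$. We let $J$ be the image of a small interval $[-\theta_0,\theta_0]$ and set $Y(r_\theta(\tau))=\dot r_\theta(\tau)$. This function is continuous, and the case $e=0$ is clear. If $e>0$, then \eqref{eq:convex} shows that the solution stays above the parabolic one and has $\dot r\ge e$. As $\dot r$ decreases, it has a positive limit.

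(ii) Let $r(t;x,y)$ be the solution with initial datum $(x,y)$ at time $0$. By \eqref{eq:convex}, the continuous function $y\mapsto r(L;x,y)$ has difference quotients at least $L$. So it takes the value $x'$ exactly once, at $y=Y_L(x,x')$. This solution is concave, so it stays above $\min(x,x')>R$. Comparing it with the parabolic solution from $x$, we find
\[
|Y_L(x,x')-Y(x)|\le\frac{|x'-r(L;x,Y(x))|}{L}\longrightarrow0\qquad\text{uniformly on }J\times J .
\]
Put $\eta_1=\partial_xr$ and $\eta_2=\partial_yr$, evaluated at $(x,Y_L(x,x'))$. Since $\eta_2(t)\ge t$, the implicit function theorem shows that $Y_L$ is $C^1$, with $0<\partial_{x'}Y_L=1/\eta_2(L)\le1/L$. The solution $\eta=\eta_1+(\partial_xY_L)\,\eta_2$ of the variational equation has $\eta(0)=1$ and $\eta(L)=0$. By convexity $|\eta|\le1$ on $[0,L]$, and hence
\[
\Bigl|\partial_xY_L+\frac{\eta_1(M)}{\eta_2(M)}\Bigr|\le\frac1M\qquad\text{for }0<M\le L .
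\]
For fixed $M$ the quotient $\eta_1(M)/\eta_2(M)$ converges uniformly as $L\to\infty$, because the initial data $(x,Y_L)$ do. Since $M$ is arbitrary, $\partial_xY_L$ is uniformly Cauchy. So $Y$ is $C^1$ and the convergence holds in $C^1$.
\end{proof}

\subsection{Symbolic dynamics and final motions}

For $w\in\R^2$ near $w_*=(g(0),0)$, let $(x(w),y(w))$ be the position and velocity at time $\tau$ of the solution with initial datum $w$ at time $0$. Let $\bar w$ denote $w$ with the velocity reversed. At time $-\tau$ the same solution is at $(x(\bar w),-y(\bar w))$. Define
\[
\varphi(w)=y(w)-Y(x(w)),\qquad\Phi(w)=(\varphi(w),\varphi(\bar w)).
\]
The function $\varphi$ is a submersion and vanishes along $\Gamma$. By \eqref{eq:tangent}, the differentials at $w_*$ of the two components of $\Phi$ have kernels spanned by $(g'(0),\mp\ddot r_0(0))$. These lines are distinct, so $\Phi$ is a local diffeomorphism at $w_*$, with $\Phi(w_*)=0$.

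Fix a closed disc $\mathcal B$ centered at $w_*$, so small that $\Phi|_{\mathcal B}$ is a diffeomorphism onto its image and $x(\mathcal B)\subset J$. We also require that, for $w\in\mathcal B$, the solution has a single critical point in $[-\tau,\tau]$, which is a nondegenerate minimum and lies in $(-1,1)$. This is possible by Theorem \ref{thm:trans}(i). Fix $\delta>0$ with $[-\delta,\delta]^2\subset\Phi(\mathcal B)$.

\begin{proof}[Proof of Theorem \ref{thm:shift}]
Let $N$ be a large integer. Given $n\in\N^\Z$, put
\[
L_j=2\pi(N+n_{-j}),\qquad T_0=0,\qquad T_{j+1}=T_j+L_j+2\tau .
\]
We look for points $w_j\in\mathcal B$. On $[T_j-\tau,T_j+\tau]$ we take the solution which is at $w_j$ at time $T_j$, and we join consecutive pieces by excursions of duration $L_j$. By reversibility, an excursion from $x$ to $x'$ of duration $L\in2\pi\N$ has final velocity $-Y_L(x',x)$. Hence the velocities match at the times $T_j\pm\tau$ exactly when
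\begin{equation}\label{eq:match}
w_j=\Phi^{-1}\bigl(\mathcal E_{L_j}(w_j,w_{j+1}),\ \mathcal E_{L_{j-1}}(\bar w_j,\bar w_{j-1})\bigr),
\end{equation}
where $\mathcal E_L(w,w')=Y_L(x(w),x(\bar w'))-Y(x(w))$. By Lemma \ref{lem:far}, $\mathcal E_L\to0$ in $C^1(\mathcal B\times\mathcal B)$. So we may fix $N$, independently of $n$, such that $|\mathcal E_{L_j}|\le\delta$ and the right side of \eqref{eq:match} is $\frac12$-Lipschitz in $(w_{j-1},w_j,w_{j+1})$ for the maximum of the three distances. By the contraction principle, \eqref{eq:match} has a unique solution in $\mathcal B^\Z$. It gives a solution $r(t;n)$ of \eqref{eq:newton} on the whole line.

During the excursions $\ddot r<0$. Therefore all critical points of $r(\cdot\,;n)$ are nondegenerate, and the orbit meets $\Sigma_+$ exactly at a sequence of times $t_j\in(T_j-1,T_j+1)$. Let $\chi(n)\in\Sigma_+$ be its point at time $t_0$, and let $S=\chi(\N^\Z)$. Uniqueness gives $r(t;\sigma n)=r(t+T_1;n)$, that is, $\chi\circ\sigma=\psi\circ\chi$.

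Suppose that $n$ and $n'$ agree for $|j|\le m$, and let $d_k=\max_{|j|\le k}|w_j-w_j'|$. Then \eqref{eq:match} gives $d_k\le\frac12d_{k+1}$ for $k<m$, so $|w_0-w_0'|\le2^{-m}\operatorname{diam}\mathcal B$. Thus $\chi$ is continuous. Conversely, the return times $t_{j+1}-t_j$ are continuous functions of the point of $S$, since the critical points are nondegenerate. They differ by less than $2$ from $2\pi(N+n_{-j})+2\tau$, so they determine each $n_{-j}$ as a locally constant function on $S$. Hence $\chi$ is injective and its inverse is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:final}]
By \eqref{eq:far}, the maximum $r_{\max}$ of an excursion satisfies
\[
\frac{L^2}{16\,r_{\max}^2}\le r_{\max}\le x+L\,|Y_L(x,x')| .
\]
Since $r(T_j;n)$ is bounded, the solution $r(\cdot\,;n)$ is in $B^+$ if $(L_j)_{j\ge0}$ is bounded, and in $OS^+$ otherwise. The same holds for the past.

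To get $P^+$ or $H^+$, discard the indices $j>0$, and in the equation \eqref{eq:match} for $j=0$ replace the first argument of $\Phi^{-1}$ by the constant $e=0$ or $e=\delta$. The system is still a contraction. Its solution has $\varphi(w_0)=e$, so by Lemma \ref{lem:far}(i) the orbit is in $P^+$ or $H^+$, respectively. To get $P^-$ or $H^-$, discard the indices $j<0$ and do the same with the second argument. The choices for the past and for the future are independent.
\end{proof}

\section{Coordinates along the parabola}\label{sec:coord}

From now on $C$ denotes positive absolute constants, and $A\asymp B$ means $B/C\le A\le CB$.

\subsection{The unperturbed homoclinic solution}

When $a=0$, equation \eqref{eq:newton} is the Kepler problem. On its parabolic orbit, let $v$ be the time since the pericenter, $q(v)$ the radius, and $p=qq'$. Then
\[
q=\frac{G^2+p^2}{2},\qquad v=\frac12\Bigl(G^2p+\frac{p^3}{3}\Bigr),\qquad p'=\frac1q .
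\]
Put $h=G^3/3$. Expanding both sides in $p$, one checks that
\begin{equation}\label{eq:cubic}
q^2\,(2q+3G^2)=9\,(v^2+h^2).
\end{equation}
Let $\Omega=\C\setminus\{v\in i\R:|v|\ge h\}$ and $\mu(\ell)=\max\{(G\ell)^{1/2},\ell^{2/3}\}$.

\begin{lem}\label{lem:kepler}
The function $q$ extends to an even holomorphic function without zeros on $\Omega$, with $q(\bar v)=\overline{q(v)}$ and $|2q+3G^2|\ge3G^2$. Let $c\in i(-h,h)$, $s\ge0$ and $\ell=h-|c|+s$. If $|v-c-s|\le\ell/2$, then $v\in\Omega$ and
\[
|q(v)|\asymp\mu(\ell),\qquad|q'(v)/q(v)|\le C/\ell .
\]
\end{lem}

\begin{proof}
We have $p=2G\sinh(\zeta/3)$, where $\zeta=\operatorname{arsinh}(v/h)$ is odd and holomorphic on $\Omega$, with $|\im\zeta|<\pi/2$. Thus
\[
|2q+3G^2|=4G^2|\cosh(\zeta/3)|^2\ge4G^2\cos^2(\pi/6)=3G^2 .
\]
It follows that $|2q+3G^2|\asymp|q|+G^2$, and \eqref{eq:cubic} shows that $q\neq0$.

The distance from $c+s$ to $\C\setminus\Omega$ is at least $\ell/\sqrt2$. So $v\in\Omega$ and $|v\mp ih|\asymp|c+s\mp ih|$. One of these two distances is $\asymp\ell$ and the other is $\asymp\ell+G^3$. Now \eqref{eq:cubic} gives
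\[
|q|^2(|q|+G^2)\asymp\ell(\ell+G^3)\asymp\mu^2(\mu+G^2),
\]
whence $|q|\asymp\mu$. Finally, $|q'/q|=|p|/|q|^2\le C(G^2+\mu)^{1/2}/\mu^2\asymp1/\ell$. In both computations, the last comparison is seen by separating the cases $\ell\le G^3$ and $\ell\ge G^3$.
\end{proof}

\subsection{The perturbed equations}

We introduce coordinates $(v,z)\in\R\times(-1,\infty)$ on the half plane $r>0$ by
\begin{equation}\label{eq:coord}
r\dot r=p(v),\qquad r=\frac{q(v)}{1+z}.
\end{equation}
The parabola is $z=0$, and the pericenter $v=0$ is a regular point. Write $f=G^2/r^3-(1-b)/r^2$, where
\[
b=b(v,z,t)=1-\Bigl(1+\frac{a(t)(1+z)^2}{q(v)^2}\Bigr)^{-3/2}.
\]
Differentiating $p(v)=r\dot r$ and $z/q=1/r-1/q$ along a solution, we obtain
\[
\frac{\dot v}{q}=\frac{2q}{r^2}-\frac{1-b}{r},\qquad\frac{d}{dt}\Bigl(\frac zq\Bigr)=\frac{q'}{q^2}\bigl(\dot v-(1+z)^3\bigr).
\]
So \eqref{eq:newton} is equivalent to
\begin{equation}\label{eq:system}
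\dot v=V:=(1+z)(1+2z+b),\qquad\frac{d}{dt}\Bigl(\frac{z}{q(v)}\Bigr)=Q:=\frac{q'}{q^2}\,(1+z)(b-z^2).
\end{equation}
The second equation also reads $\dot z=W:=qQ+zVq'/q$. Under $(v,z,t)\mapsto(-v,z,-t)$ the function $V$ is even and $W$ is odd.

We shall let $v$ and $z$ be complex, in a region where $|(1+z)/q|$ is small and $b$ is given by the principal branch. Time always remains real.

\section{The invariant manifolds as graphs over a complex domain}\label{sec:complex}

Let $\kappa\ge1$ be a constant, to be chosen in Section \ref{sec:winding}, and take $G$ large in terms of $\kappa$. Define
\[
I=\{c\in i\R:|c|\le h-\kappa\},\qquad U=\bigcup_{c\in I}\{v\in\C:|v-c|<(h-|c|)/4\}.
\]
The set $U$ is a connected neighborhood of the segment $I$, invariant under $v\mapsto-v$ and $v\mapsto\bar v$. Call a solution of \eqref{eq:system} on $[\theta,\infty)$ \emph{admissible} if $|\dot v-1|\le\frac18$ and $|z|\le\frac12G^{-1/2}$ throughout.

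\begin{prop}\label{prop:graph}
For each $(v_0,\theta)\in U\times\R$ there is a unique admissible solution with $v(\theta)=v_0$. It satisfies $|z|+|\dot v-1|\le C/G$. The function $Z(v_0,\theta):=z(\theta)$ is $C^1$, holomorphic in $v_0$ and $2\pi$-periodic in $\theta$. Moreover $Z(\bar v_0,\theta)=\overline{Z(v_0,\theta)}$, and
\begin{equation}\label{eq:pde}
\partial_tZ+V(v,Z,t)\,\partial_vZ=W(v,Z,t)\qquad\text{on }U\times\T .
\end{equation}
\end{prop}

\begin{proof}
Fix $c\in I$, let $|v_0-c|<(h-|c|)/4$, and put $\ell(s)=h-|c|+s$. Write $t=\theta+s$ and $v=v_0+s+u(s)$. On the Banach space of continuous pairs $(u,z):[0,\infty)\to\C^2$ with finite norm
\[
\|(u,z)\|=\sup_{s\ge0}\ \max\bigl\{4|u(s)|/\ell(s),\ G^{1/2}|z(s)|\bigr\},
\]
consider the operator
\[
\mathcal F(u,z)(s)=\Bigl(\int_0^s(V-1),\ \ -q(v(s))\int_s^\infty Q\Bigr),
\]
where $V$ and $Q$ are evaluated along $(v,z,t)$.

In the open unit ball we have $|v-c-s|<\ell/2$, so Lemma \ref{lem:kepler} applies. Since $\mu(\ell)^2\ge G\ell\ge G$, we get $|b|\le C/G$. Therefore
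\begin{equation}\label{eq:bounds}
|V-1|\le C\bigl(|z|+G^{-1}\bigr),\qquad|Q|\le\frac{C}{G\,\ell\,\mu(\ell)} .
\end{equation}
The function $\mu(\lambda)/\lambda^{1/2}$ is nondecreasing, so $\int_\ell^\infty d\lambda/(\lambda\mu(\lambda))\le2/\mu(\ell)$. Hence the second component of $\mathcal F$ is bounded by $C/G$. The first one is bounded by $CG^{-1/2}s$.

Thus $\mathcal F$ maps the unit ball into the ball of radius $CG^{-1/2}$. It is holomorphic, being bounded and given pointwise by holomorphic expressions. By Cauchy's estimate, $\|D\mathcal F\|\le CG^{-1/2}$ on the closed ball of radius $\frac12$. So for large $G$ it has a unique fixed point in the unit ball. This fixed point solves \eqref{eq:system}, and $|z|+|\dot v-1|\le C/G$ by \eqref{eq:bounds}. Conversely, an admissible solution with $v(\theta)=v_0$ has norm at most $\frac12$ and $z/q(v)\to0$, so it is a fixed point.

The same bounds hold if $a(\theta+\cdot)$ is replaced by any continuous complex function $\alpha$ with $\sup|\alpha|<2$, and $\mathcal F$ is holomorphic in the parameters $(v_0,\alpha)$. Hence so is its fixed point. Since $\dot a$ is uniformly continuous, $\theta\mapsto a(\theta+\cdot)$ is $C^1$ for the supremum norm. This gives the regularity of $Z$.

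Admissibility does not refer to $c$. It is preserved by conjugation, by time translation by $2\pi$, and by restriction to a smaller half line. Uniqueness then gives the two symmetries of $Z$, and also $z(t)=Z(v(t),t)$ as long as $v(t)\in U$. Differentiating this identity at $t=\theta$ yields \eqref{eq:pde}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trans}(i)]
The admissible solution with $v(\theta)=0$ is real, by uniqueness. Through \eqref{eq:coord} it gives a solution $r_\theta$ of \eqref{eq:newton} with $\dot r_\theta(\theta)=0$ and
\begin{equation}\label{eq:g}
r_\theta(\theta)=g(\theta):=\frac{G^2}{2\,(1+Z(0,\theta))}.
\end{equation}
Since $\dot v\ge\frac78$, the function $r\dot r=p(v)$ has positive derivative. So $\ddot r_\theta(\theta)>0$ and $\dot r_\theta>0$ afterwards. Finally, $r=q(v)/(1+z)\to\infty$ and $\dot r=(1+z)q'(v)\to0$, uniformly in $\theta$.
\end{proof}

\section{The zeros of the difference between the manifolds}\label{sec:difference}

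The graph of $Z$ is a piece of the complex stable manifold of infinity. By the parity of $V$ and $W$, the function $Z^u(v,t)=Z(-v,-t)$ also solves \eqref{eq:pde}, and it describes the unstable manifold. Consider the difference
\[
\Delta(v,t)=Z(v,t)-Z(-v,-t),\qquad(v,t)\in U\times\T .
\]
Subtracting the two equations, we obtain
\begin{equation}\label{eq:transport}
\partial_t\Delta+\nu\,\partial_v\Delta=\beta\Delta .
\end{equation}
Here $\nu=V(v,Z,t)$ is $C^1$ and satisfies $|\nu-1|\le\frac18$, and
\[
\beta=\int_0^1\bigl(\partial_zW-\partial_vZ^u\,\partial_zV\bigr)(v,Z^u+\lambda\Delta,t)\,d\lambda
\]
is continuous. No bound on $\beta$ is needed.

We count the zeros of $\Delta$ on the cylinder $I\times\T$, oriented by the coordinates $(\im v,t)$. Its boundary consists of the circles $v=\pm c_+$, where $c_+=i(h-\kappa)$. The next proposition is proved in Section \ref{sec:winding}.

\begin{prop}\label{prop:winding}
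There is $\kappa\ge1$ such that, for all large $G$, the loop $t\mapsto\Delta(c_+,t)$ avoids the origin and has winding number $1$ around it.
\end{prop}

Since $\Delta(-c_+,t)=\overline{\Delta(c_+,t)}$, the winding number on the other circle is $-1$.

\begin{lem}\label{lem:index}
Let $(v_*,t_*)\in I\times\T$ be a zero of $\Delta$, and let $m\ge1$ be the order of $v_*$ as a zero of the holomorphic function $\Delta(\cdot,t_*)$. Then $m$ is finite, and $(v_*,t_*)$ is an isolated zero of $\Delta|_{I\times\T}$, of index $m$.
\end{lem}

\begin{proof}
The order is finite because $U$ is connected and $\Delta(c_+,t_*)\ne0$. For $(v,t)$ near $(v_*,t_*)$, follow the solution of $\dot v=\nu(v,t)$ from $(v,t)$ to time $t_*$. It arrives at
\[
v_*+\Lambda+o(|t-t_*|),\qquad\text{where }\Lambda=(v-v_*)-\nu(v_*,t_*)\,(t-t_*).
\]
By \eqref{eq:transport}, along the way $\Delta$ is multiplied by $\exp\int\beta=1+o(1)$. On the cylinder, $\Lambda$ is a real linear function of $(\im(v-v_*),t-t_*)$, with determinant $\re\nu(v_*,t_*)>0$. So the error term is $o(|\Lambda|)$, and
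\[
\Delta(v,t)=\gamma\,\Lambda^m\,(1+o(1))\qquad\text{with }\gamma\ne0 .
\]
As $\Lambda$ is invertible and preserves orientation, the zero is isolated and has index $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trans}(ii)]
The sum of the indices of the zeros on the cylinder is the difference of the winding numbers on its two boundary circles. By Proposition \ref{prop:winding} and Lemma \ref{lem:index}, the orders $m\ge1$ therefore add up to $1-(-1)=2$. Now $(0,0)$ and $(0,\pi)$ are zeros, by the very definition of $\Delta$. So they are the only ones, and both have order $1$. In particular $\partial_v\Delta(0,0)\ne0$, and \eqref{eq:transport} gives
\[
2\,\partial_tZ(0,0)=\partial_t\Delta(0,0)=-\nu(0,0)\,\partial_v\Delta(0,0)\neq0 .
\]
By \eqref{eq:g}, $g'(0)\neq0$.
\end{proof}

\section{Computation of the winding number}\label{sec:winding}

It remains to prove Proposition \ref{prop:winding}. We fix $\kappa$ and let $G\to\infty$.

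Let $v=c_++w$, with $w$ in a compact subset of $\{\im w<\kappa\}$. The right side of \eqref{eq:cubic} equals $6G^3(\kappa+iw)(1+o(1))$. Since $|2q+3G^2|\ge3G^2$, this forces $q=O(G^{1/2})$, and then $q^2/G\to2(\kappa+iw)$. The function $q$ is real and nonzero on $I$, with $q(0)>0$, so $q(c_+)>0$. Therefore
\[
G^{-1/2}q(c_++w)\longrightarrow\bigl(2(\kappa+iw)\bigr)^{1/2}
\]
locally uniformly, with the principal branch. The derivatives converge as well.

Take the admissible solution with $v(\theta)=c_+$. At time $\theta+s$, for fixed $s\ge0$, Proposition \ref{prop:graph} gives $v=c_++s+O(s/G)$ and $z=O(1/G)$. Hence, uniformly in $\theta$,
\[
G(b-z^2)\longrightarrow\frac{3\,a(\theta+s)}{4(\kappa+is)},\qquad q(c_+)\,\frac{q'(v)}{q(v)^2}\longrightarrow\frac{i\,\kappa^{1/2}}{2(\kappa+is)^{3/2}} .
\]
By Lemma \ref{lem:kepler} and \eqref{eq:bounds}, with $\ell=\kappa+s$, we also have $|G\,q(c_+)\,Q|\le C\kappa^{1/2}(\kappa+s)^{-3/2}$. Dominated convergence in the fixed point equation $Z(c_+,\theta)=-q(c_+)\int_0^\infty Q$ now gives
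\[
G\,Z(c_+,\theta)\longrightarrow-\frac{3i\,\kappa^{1/2}}{8}\int_0^\infty\frac{a(\theta+s)}{(\kappa+is)^{5/2}}\,ds,
\]
uniformly in $\theta$. Since $Z(-c_+,-\theta)=\overline{Z(c_+,-\theta)}$ and $a$ is even, the second term of $\Delta$ contributes the integral over $s<0$. Thus
\begin{equation}\label{eq:limit}
G\,\Delta(c_+,\theta)\longrightarrow-\frac{3i\,\kappa^{1/2}}{8}\int_{-\infty}^\infty\frac{a(\theta+s)}{(\kappa+is)^{5/2}}\,ds=-i\sqrt{\pi\kappa}\,\sum_{l\ge1}a_l\,l^{3/2}e^{l(i\theta-\kappa)} .
\end{equation}
To get the last equality, integrate the absolutely convergent Fourier series of $a$ term by term, and apply Fourier inversion to
\[
(\kappa+is)^{-5/2}=\frac{4}{3\sqrt\pi}\int_0^\infty\lambda^{3/2}e^{-\lambda\kappa}e^{-i\lambda s}\,d\lambda .
\]

Recall that $|a_l|\le1$, and that $a_1\neq0$ by \eqref{eq:a1}. Choose $\kappa\ge1$ with
\[
\sum_{l\ge2}l^{3/2}e^{-(l-1)\kappa}<|a_1| .
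\]
Then the first term of the series in \eqref{eq:limit} is larger in modulus than the sum of the others. So the limiting loop avoids the origin and winds once around it. The convergence is uniform, so the same is true of $\Delta(c_+,\cdot)$ for all large $G$. This proves Proposition \ref{prop:winding}, and with it Theorems \ref{thm:trans}, \ref{thm:shift} and \ref{thm:final}. \qed

\end{document}
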